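\documentclass[a4paper,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Short Proof of the BMV Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A15, 15A16; Secondary 30E20, 44A10}
\keywords{BMV conjecture, Stahl's theorem, Stieltjes function, law of inertia}

\begin{abstract}
By Stahl's theorem, formerly the BMV conjecture, $\Tr\exp(A-tB)$ is a positive
mixture of the exponentials $e^{-ts}$, $s\geq0$, whenever $A$ is a Hermitian
and $B$ a positive semidefinite matrix. We prove this in about one page, by
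showing that the Laplace transform of the trace is a Stieltjes function. The
matrices enter through one Rayleigh quotient and through Sylvester's law of
inertia. Stahl's formula for the measure is recovered afterwards.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Conjecture}

Throughout, $A$ and $B$ are Hermitian matrices of order $n$, the matrix $B$ is
positive semidefinite, and
\begin{equation}
f(t):=\Tr e^{A-tB}.\label{f}
\end{equation}
In 1975 Bessis, Moussa and Villani \cite{BMV} conjectured that some positive
measure $\mu$ on $\R_+=[0,\infty)$ satisfies
\begin{equation}
f(t)=\int e^{-ts}\,d\mu(s)\qquad\text{for all } t\geq0.\label{bmv}
\end{equation}

Stahl \cite{Stahl} proved the conjecture by finding a formula for $\mu$ and
establishing its positivity on the Riemann surface of the eigenvalues of
$A-tB$. Eremenko \cite{Eremenko} shortened that argument. A different proof is
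due to Hein\"avaara \cite{Heinavaara}, who attached to the pair $(A,B)$ a
positive measure in the plane. Planar measures are also the basis of the
recent proofs of Dinh, Le and Vuong \cite{DLV} and of P\u{a}unescu,
R\u{a}dulescu and Thom \cite{PRT}. These two papers are the closest to the
present one. In particular, the analytic sum of eigenvalues in Lemma
\ref{lem_S} below goes back to \cite{DLV}. We connect this sum with $f$ by a
direct identity, which removes the need for a planar measure and for any
computation of atoms or densities.

\subsection{A Reformulation of the Conjecture}\label{sec_reform}

A second Laplace transformation turns $e^{-ts}$ into $1/(p+s)$. We therefore
study
\begin{equation}
F(p):=\int_0^\infty e^{-pt}f(t)\,dt,\qquad p>0,\label{F}
\end{equation}
and show that it extends to a function of the following kind.

\begin{definition}
Let $\Omega:=\C\setminus(-\infty,0]$. An analytic function $G$ on $\Omega$ is
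a \textbf{Stieltjes function} if $G(p)\geq0$ for $p>0$ and $\im G(p)\leq0$ for
$\im p>0$.
\end{definition}

The way back to (\ref{bmv}) uses two classical facts about scalar functions.

\begin{enumerate}
\item[(i)] Every Stieltjes function has the form
\begin{equation}
G(p)=c+\int\frac{d\mu(s)}{p+s}\label{stieltjes}
\end{equation}
with a constant $c\geq0$ and a positive measure $\mu$ on $\R_+$ (cf.
\cite[Theorem 3.2]{Berg} or \cite[Corollary 7.4]{SSV}).

\item[(ii)] A bounded continuous function on $\R_+$, and likewise a finite
complex measure on $\R_+$, is determined by the values of its Laplace
transform on $(0,\infty)$ (cf. \cite[Chapter II, \S6]{Widder}).
\end{enumerate}

\subsection{An Example with an Explicit Solution}

Let $A=\diag(a_1,\ldots,a_n)$ and $B=\diag(b_1,\ldots,b_n)$. Then
$\mu=\sum_je^{a_j}\delta_{b_j}$, and with $y_+:=\max(y,0)$ we can write
\[
F(p)=\sum_{j=1}^n\frac{e^{a_j}}{b_j+p}
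=\int_\R e^x\sum_{j=1}^n\frac{(a_j-x)_+}{b_j+p}\,dx .
\]
The sum under the integral is the sum of the positive eigenvalues of
$(B+pI)^{-1}(A-xI)$. We shall see that, read in this way, the integral formula
holds without commutativity, and that each eigenvalue still has the form
$(a-x)/(b+p)$ with $a$ real and $b\geq0$. The numbers $a$ and $b$ then depend
on $p$ and $x$, but this does not affect the sign of the imaginary part.

\subsection{The Main Result}

Both of the following theorems are due to Stahl \cite{Stahl}. The first is the
conjecture itself, and the second describes the measure.

\begin{theorem}\label{thm1}
For Hermitian $A$ and positive semidefinite $B$, exactly one positive measure
$\mu=\mu_{A,B}$ on $\R_+$ satisfies (\ref{bmv}).
\end{theorem}

The second theorem requires some notation, none of which is used in the proof
of the first. In each eigenspace of $B$ choose an orthonormal basis that
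diagonalizes the compression of $A$ to that eigenspace. In the resulting basis
of $\C^n$, suitably ordered, we have $A=(a_{ij})$ and
$B=\diag(b_1,\ldots,b_n)$ with
\begin{equation}
0\leq b_1\leq\cdots\leq b_n,\qquad
a_{ij}=0\ \text{ if }\ i\neq j\ \text{ and }\ b_i=b_j.\label{basis}
\end{equation}
Eigenvalues are always counted with algebraic multiplicity.

\begin{lemma}\label{lem_branches}
In a punctured neighborhood of infinity the eigenvalues of $A-\zeta B$ are
given by $n$ analytic functions $\lambda_1,\ldots,\lambda_n$ with
\begin{equation}
\lambda_j(\zeta)=a_{jj}-b_j\zeta+O(1/\zeta)
\qquad\text{as }\zeta\to\infty.\label{branches}
\end{equation}
\end{lemma}

Let $C_j$ be a large circle, or any other rectifiable Jordan curve on and
outside of which $\lambda_j$ is analytic, traversed counterclockwise. The
entire function
\begin{equation}
w_j(s):=\frac1{2\pi i}\oint_{C_j}e^{\lambda_j(\zeta)+s\zeta}\,d\zeta\label{wj}
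\end{equation}
does not depend on the choice of this curve.

\begin{theorem}\label{thm2}
The positive measure of Theorem \ref{thm1} is
\begin{equation}
\mu_{A,B}=\sum_{j=1}^ne^{a_{jj}}\delta_{b_j}+w(s)\,ds,\label{measure}
\end{equation}
where
\begin{equation}
w(s)=\sum_{b_j<s}w_j(s)=-\sum_{b_j>s}w_j(s)
\qquad\text{for }s\notin\{b_1,\ldots,b_n\}.\label{density}
\end{equation}
In particular, $\mu_{A,B}$ is supported in $[b_1,b_n]$, and between
consecutive eigenvalues of $B$ its density agrees with an entire function.
\end{theorem}

\subsection{Outline of the Paper}

Sections \ref{sec_prep} and \ref{sec_thm1} contain the complete proof of
Theorem \ref{thm1}. Lemma \ref{lem_branches} and Theorem \ref{thm2} are proved
in Section \ref{sec_thm2}. In Section \ref{sec_comp} we record what is shared
with the earlier proofs and which of their steps have become unnecessary.

\section{Preparatory Results}\label{sec_prep}

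For $p\in\Omega$ and $x\in\R$ put
\[
M(p,x):=(B+pI)^{-1}(A-xI).
\]
Let $\sqrt p$ be the square root with positive real part, and define
\begin{equation}
S(p,x):=\text{the sum of the eigenvalues $z$ of $M(p,x)$ with }
\re(\sqrt p\,z)>0.\label{S}
\end{equation}

\subsection{Analyticity and Sign of the Function $S$}

\begin{lemma}\label{lem_S}
On $\Omega\times(\R\setminus\spec A)$ the function $S$ is continuous, and it
is analytic in $p$. On this set $\im S(p,x)\leq0$ whenever $\im p>0$, and
\begin{equation}
|S(p,x)|\leq\frac{n\,(\|A\|-x)_+}{\dist(p,(-\infty,0])}.\label{bound}
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be an eigenvalue of $M(p,x)$ with unit eigenvector $v$. Multiplying
$(A-xI)v=z(B+pI)v$ by $v^*$ gives
\begin{equation}
z=\frac{a-x}{b+p},\qquad\text{where }\ a:=v^*Av\leq\|A\|,\quad
b:=v^*Bv\geq0.\label{rayleigh}
\end{equation}
Since $x\notin\spec A$, we have $z\neq0$, and so $a\neq x$. In
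\[
\sqrt p\,z=\frac{a-x}{\sqrt p+b/\sqrt p}
\]
the denominator has positive real part. Hence $\re(\sqrt p\,z)$ is nonzero and
has the sign of $a-x$. Every term of the sum (\ref{S}) is thus of the form
(\ref{rayleigh}) with $a>x$, which proves both inequalities.

Fix $(p_0,x_0)$, and take a positively oriented circle $\gamma$ in the open
right half-plane that encloses all eigenvalues of $\sqrt{p_0}\,M(p_0,x_0)$ in
that half-plane. We have just seen that no eigenvalue lies on the imaginary
axis. By continuity of the eigenvalues, for $(p,x)$ near $(p_0,x_0)$ each
eigenvalue of $\sqrt p\,M(p,x)$ lies either inside $\gamma$ or in the open
left half-plane. For these $(p,x)$ we therefore have
\[
\sqrt p\,S(p,x)=\frac1{2\pi i}\oint_\gamma
\zeta\,\Tr\bigl[(\zeta I-\sqrt p\,M(p,x))^{-1}\bigr]\,d\zeta,
\]
and the right-hand side is continuous in $(p,x)$ and analytic in $p$.
\end{proof}

\subsection{Counting Eigenvalues in Two Ways}

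\begin{lemma}\label{lem_count}
For every $p>0$,
\begin{equation}
\int_0^\infty e^{-pt}\,\Tr e^{A-tB}\,dt=\int_\R e^x\,S(p,x)\,dx.\label{key}
\end{equation}
\end{lemma}

\begin{proof}
The matrix $P:=B+pI$ is positive definite. Let $N(x,t)$ be the number of
positive eigenvalues of $A-xI-tP$. This is the number of eigenvalues $\lambda$
of $A-tP$ with $\lambda>x$. As $\int_{-\infty}^\lambda e^x\,dx=e^\lambda$, we
get
\[
\int_\R e^xN(x,t)\,dx=\Tr e^{A-tP}=e^{-pt}\,\Tr e^{A-tB}.
\]
On the other hand, $A-xI-tP=P^{1/2}(K-tI)P^{1/2}$, where the Hermitian matrix
$K:=P^{-1/2}(A-xI)P^{-1/2}$ is similar to $M(p,x)$. So the eigenvalues $z$ of
$M(p,x)$ are real, and by Sylvester's law of inertia $N(x,t)$ is also the
number of those with $z>t$. Hence
\[
\int_0^\infty N(x,t)\,dt=\sum_zz_+=S(p,x).
\]
By Tonelli's theorem, both sides of (\ref{key}) equal the integral of
$e^xN(x,t)$ over $\R\times\R_+$.
\end{proof}

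\section{Proof of Theorem \ref{thm1}}\label{sec_thm1}

Define
\[
G(p):=\int_\R e^x\,S(p,x)\,dx,\qquad p\in\Omega;
\]
the finitely many points $x\in\spec A$ play no role in the integral. By
(\ref{bound}) the integrand is dominated, locally uniformly in $p$, by a
multiple of the integrable function $e^x(\|A\|-x)_+$. Lemma \ref{lem_S} thus
shows that $G$ is analytic and that $\im G(p)\leq0$ for $\im p>0$. Lemma
\ref{lem_count} gives $G(p)=F(p)>0$ for $p>0$. So $G$ is a Stieltjes function,
and it has a representation (\ref{stieltjes}) with a positive measure $\mu$ on
$\R_+$.

Since $0<f\leq ne^{\|A\|}$ on $\R_+$, we have $pG(p)\leq ne^{\|A\|}$ for
$p>0$. Letting $p\to\infty$, we conclude that $c=0$ and, by monotone
convergence, that $\mu$ is finite. Consequently,
\[
\int_0^\infty e^{-pt}f(t)\,dt=\int\frac{d\mu(s)}{p+s}
=\int_0^\infty e^{-pt}\Bigl(\int e^{-ts}\,d\mu(s)\Bigr)dt
\qquad\text{for all }p>0.
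\]
Both $f$ and the function in parentheses are bounded and continuous on $\R_+$.
Fact (ii) of Subsection \ref{sec_reform} now yields (\ref{bmv}). It also
yields uniqueness, because every positive measure satisfying (\ref{bmv}) has
the finite mass $f(0)$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec_thm2}

Positivity being settled, it remains to identify the measure. We do this by a
power series version of Stahl's verification of his formula
\cite[Section 4]{Stahl}.

\subsection{Proof of Lemma \ref{lem_branches}}

We use Rellich's theorem \cite[Chapter II, Theorem 6.1]{Kato}: if a matrix
depends analytically on $u$ near $0$ and is Hermitian for real $u$, then its
eigenvalues are given by functions analytic near $u=0$.\footnote{The reason is
brief. The eigenvalues are given by Puiseux series $\sum_kc_ku^{k/m}$, all of
whose values are real both for $u>0$ and for $u<0$. Hence $c_k$ and
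$c_ke^{\pi ik/m}$ are real, and so $c_k=0$ unless $m$ divides $k$.} Let
$\beta_1,\ldots,\beta_n$ be these functions for $B-uA$, numbered so that
$\beta_j(0)=b_j$. For large $|\zeta|$ the eigenvalues of $A-\zeta B$ are then
\[
\lambda_j(\zeta):=-\zeta\,\beta_j(1/\zeta)=\alpha_j-b_j\zeta+O(1/\zeta),
\qquad\alpha_j:=-\beta_j'(0).
\]
To determine the $\alpha_j$, fix an eigenvalue $b$ of $B$ and a number
$y\in\C$. We have
\[
\det\bigl(yI-A+\zeta(B-bI)\bigr)
=\prod_{j=1}^n\bigl(y-b\zeta-\lambda_j(\zeta)\bigr).
\]
For each $j$ with $b_j\neq b$, divide the $j$th row on the left and the $j$th
factor on the right by $(b_j-b)\zeta$. As $\zeta\to\infty$, this row tends to
the $j$th unit vector and this factor tends to $1$. In view of (\ref{basis}),
the limit of the identity is
\[
\prod_{b_j=b}(y-a_{jj})=\prod_{b_j=b}(y-\alpha_j).
\]
Since $y$ is arbitrary, renumbering the $\lambda_j$ within each group
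$\{j:b_j=b\}$ gives $\alpha_j=a_{jj}$ for all $j$. \qed

\subsection{Proof of (\ref{measure}) and (\ref{density})}

By (\ref{branches}) there are Laurent expansions
\[
e^{\lambda_j(\zeta)+b_j\zeta}=e^{a_{jj}}+\sum_{k=0}^\infty c_{jk}\,\zeta^{-k-1},
\qquad j=1,\ldots,n,
\]
which converge absolutely and uniformly for $|\zeta|\geq R$ if $R$ is large.
We take the circle $|\zeta|=R$ for every $C_j$. Multiplying by
$e^{(s-b_j)\zeta}$ and integrating over this circle, we obtain
\[
w_j(s)=\sum_{k=0}^\infty c_{jk}\,\frac{(s-b_j)^k}{k!}.
\]
For $t>R$ we have $\sum_k|c_{jk}|\,t^{-k-1}<\infty$, which justifies the
termwise integration in
\begin{equation}
e^{a_{jj}-b_jt}+\int_{b_j}^\infty e^{-ts}w_j(s)\,ds
=e^{-b_jt}\Bigl(e^{a_{jj}}+\sum_{k=0}^\infty c_{jk}\,t^{-k-1}\Bigr)
=e^{\lambda_j(t)}.\label{single}
\end{equation}

The sum $\sum_je^{\lambda_j(\zeta)}$ equals the entire function
$\Tr e^{A-\zeta B}$, so $\sum_jw_j=0$ by Cauchy's theorem. The two expressions
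in (\ref{density}) therefore agree, and they vanish outside $[b_1,b_n]$. Thus
the right-hand side of (\ref{measure}) is a finite complex measure $\nu$ on
$[b_1,b_n]$. Summing (\ref{single}) over $j$ gives
$\int e^{-ts}\,d\nu(s)=f(t)$ for $t>R$, and hence for all $t$, since both
sides are entire. By Theorem \ref{thm1} and fact (ii) of Subsection
\ref{sec_reform}, we have $\nu=\mu_{A,B}$. \qed

\section{A Comparison with the Earlier Proofs}\label{sec_comp}

\subsection{The Proofs in \cite{Stahl} and \cite{Eremenko}}

These proofs begin with the material of Section \ref{sec_thm2}. Their main
part then shows that $w\geq0$, by moving the contours $C_j$ to level curves of
a harmonic function on a Riemann surface. Here that part is absent, and
Theorem \ref{thm1} does not depend on Section \ref{sec_thm2} either.

\subsection{The Proofs in \cite{Heinavaara}, \cite{DLV} and \cite{PRT}}

Eigenvalues of a quotient of two Hermitian pencils appear in
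\cite{Heinavaara}, where they arise from computing the Fourier transform of a
distribution in two variables.

Dinh, Le and Vuong \cite[Lemma 3.2]{DLV} showed that the sum of such
eigenvalues over a half-plane is, up to sign, a Herglotz function. Our Lemma
\ref{lem_S} is a form of the opening step of that lemma, with the factor
$\sqrt p$ serving to treat the whole slit plane at once. Their argument goes
on to determine the representing measure of the sum. It finds the total mass
from an expansion at infinity, computes the atoms, obtains the density by
Stieltjes inversion, and excludes a singular continuous part by an
algebraicity argument. The densities are then assembled into a planar measure,
whose behavior under shears leads to a trace formula that implies Theorem
\ref{thm1}. In our proof, Lemma \ref{lem_count} takes the place of all these
steps.

The two ways of counting in Lemma \ref{lem_count} are the matrix case of the
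Birman--Schwinger principle; see \cite{YoeliGour} for a similar use in another
problem. P\u{a}unescu, R\u{a}dulescu and Thom \cite[Section 4]{PRT} already
combine this kind of counting with the sum of \cite{DLV}. They apply it to an
auxiliary family of pairs in order to compute moments, and they reach
(\ref{bmv}) through a count of words, a positivity criterion for distributions
in the plane, and the passage from powers to exponentials in \cite{LS}.

These three papers prove more than the BMV conjecture, and we make no claim on
their further results. What the present paper adds is identity (\ref{key}) and
its use: after the second Laplace transformation, a single application of the
representation (\ref{stieltjes}) produces $\mu_{A,B}$ itself.

\end{document}
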